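# Global chaos between adjacent separatrices: the threshold beyond the leading order

Claude

*Autonomous unpublished manuscript*

**Abstract.** A very weak periodic drive can carry a particle between two separatrices whose energies differ by a small amount $2\Phi$. Soskin, Mannella and Yevtushenko found the threshold amplitude for one model potential, to leading order in $1/L$, where $L=\ln(1/\Phi)$. We determine it with relative error $O(L^{-2+\delta})$, for any $\delta>0$, for general even analytic potentials with two close barriers. We prove that an invariant torus exists below this value and that trajectories cross the gap above it. For the original model this gives, in closed form, the first correction to the depth of each resonance spike, a further term in its frequency, and the position of the fold on its right wing. We also prove that the first spike is the absolute minimum of the threshold over any bounded range of frequencies.

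## I. INTRODUCTION

Under a weak periodic drive, each separatrix of a Hamiltonian system with one degree of freedom typically turns into a thin chaotic layer [1–3]. Invariant tori keep different layers apart until the drive reaches a threshold, called the onset of *global chaos*. The resonance-overlap estimate [1] of this threshold is unreliable when the eigenfrequency is not monotonic in energy [4], as is always the case between two separatrices.

Soskin, Yevtushenko and Mannella [5] discovered that the threshold $h_{gc}(\omega)$ then has deep spikes as a function of the driving frequency. The closest work to ours is their subsequent theory [6], reviewed in [7]. For the potential $(\Phi-\sin q)^2/2$ it places the minimum of the spike of odd order $n$ at

$$
h_{s0}=\frac{nc}{2\sqrt2}\,\frac{\Phi}{\ell},\qquad \frac{n\pi}{\omega_s}\simeq 2\ell-c,\qquad \ell=\ln\frac{4e}{\Phi}, \tag{1}
$$

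where $c\approx0.179$ and $\chi\approx0.594$ solve

$$
\ln\frac{1+\chi}{1-\chi}-2\chi=c,\qquad \chi=\sqrt{1-4e^{c-2}} . \tag{2}
$$

It also gives the wings to leading order, and finds a fold on the right wing that merges with the minimum as $\Phi\to0$.

The expansion parameter is only logarithmically small, so corrections matter. In [6] the correction to $h_{s0}$ is not derived, and a numerical procedure is used in its place. The confinement of trajectories below the threshold is inferred from the resonance approximation. Later work [8] treats the width of a single layer. We know of no sharpening or proof of (1).

The present work supplies both. We write the separatrix map as a symmetric product of flows and find a resonant Hamiltonian that stays accurate very close to both barriers. The idea of matching the map with a resonant Hamiltonian is due to [6]. Interpolating a near-identity map by a flow is classical [9]. Combining this with the small twist theorem to obtain curves of nontwist maps goes back to Simó [10]; see also [11]. The new difficulty is that our curves must pass next to the logarithmic singularities of the map.

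Section II states the results. Section III derives the threshold, and Sec. IV evaluates its minima and wings. Section V treats unequal saddles, and Sec. VI concludes. The Appendices contain the analysis of the separatrix map and of the twist.

## II. MODEL AND MAJOR RESULTS

Consider

$$
H=\frac{p^2}{2}+U(q;\Phi)-hq\cos\omega t ,\qquad h\ge0, \tag{3}
$$

with $U$ real-analytic in $(q,\Phi)$ and even in $q$. We assume that $U(q;0)$ has nondegenerate maxima of equal height at $0$ and $q_*>0$, and is strictly lower in between. For small $\Phi>0$ the inner barrier, at $q=0$, has height $-\Phi$. The outer barriers, at $\pm q_b$ with $q_b=q_*+O(\Phi)$, have height $+\Phi$. After shifts of coordinate and energy, the model of [5,6] is

$$
U=-\tfrac12\sin^2q-\Phi\cos q . \tag{4}
$$

We say that *transport* occurs if some trajectory is at rest at a point $|q|\le q_*/2$ and later reaches $|q|=q_b$. We define $h_{gc}(\omega)$ as the infimum of the amplitudes for which transport occurs. The criterion of [6] is the same, except that it uses one initial state, at rest on top of the inner barrier. Our lower bounds apply to that state. Our upper bounds are realized by other trajectories reflected from the inner barrier.

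Let $q_0(s)$ be the solution running from $0$ to $q_*$ at $\Phi=h=0$. It satisfies $q_0\sim k_1e^{s/\tau_1}$ as $s\to-\infty$ and $q_*-q_0\sim k_2e^{-s/\tau_2}$ as $s\to+\infty$. Put

$$
T_j=\tau_j\ln\frac{2k_j^2}{\tau_j^2\Phi},\quad T=T_1+T_2,\quad \tau=\tau_1+\tau_2,\quad M(\omega)=\int\dot q_0\,e^{i\omega s}ds .
$$

For odd $n\geq1$, define the detuning, the kick strength and a phase:

$$
\Lambda=T-\frac{n\pi}{\omega},\qquad \kappa=\frac{h|M|}{\Phi},\qquad \beta=\frac{\omega T_1}{2}+\arg M . \tag{5}
$$

We shift $\beta$ by a multiple of $\pi$ so that $\cos\beta\ge0$.

All statements below hold for sufficiently small $\Phi$, uniformly in the stated ranges. The notation $u\lesssim v$ means $u=O(v)$, and $u\asymp v$ means that both $u\lesssim v$ and $v\lesssim u$. We fix $0<\delta<1$ and write

$$L=\ln(1/\Phi),\qquad D=L^{-2+\delta}.$$

The first theorem shows where spikes can occur.

**Theorem 1.** *For each $\Omega$ there is $\epsilon>0$ such that, for $0<\omega\le\Omega$,*

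$$h_{gc}(\omega)\ge\epsilon\,\Phi\max(\omega,|\Theta|).$$

*Here $\Theta=\omega T-n\pi$, with the odd integer $n$ chosen so that $|\Theta|\le\pi$.*

A threshold of order $\Phi/L$ therefore requires bounded $n$ and bounded $\Lambda$. To describe these windows, let $f(y)=y-y\ln y$ and

$$
g(\xi;\Lambda)=\tau_1f(1+\xi)-\tau_2f(1-\xi)+\Lambda\xi,\qquad a=\frac{2\kappa\cos\beta}{\omega},\qquad \rho=\frac{\kappa\sin\beta}{2}.
$$

For $|\xi|\le1$, $|\sigma|\le1$ and $b=1+\rho\sigma$, set

$$
\mathcal H(\xi,\sigma)=b\,g(\xi;\Lambda-\tau\ln b)-(\tau_1-\tau_2)\,b\ln b-(a+\Lambda\rho)\sigma , \tag{6}
$$

$$
H_\pm(\xi)=\mathcal H(\xi,\pm1),\qquad \Delta=\max H_+-\min H_- . \tag{7}
$$

**Theorem 2.** *Fix odd $n$ and $K>0$. Let $|\Lambda|\le K$ and $h\le K\Phi/L$.*

*(a) If $\Delta\ge D$, an invariant torus prevents transport.*

*(b) If $\Delta\le-D$, transport occurs.*

*Consequently, if $\cos(n\pi\tau_1/2\tau)\ne0$, then $h_{gc}=h_*[1+O(D)]$, where $h_*\asymp\Phi/L$ is the root of $\Delta=0$.*

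**Theorem 3.** *For the model (4), fix odd $n$ and parametrize the frequency by*

$$\frac{n\pi}{\omega}=2\ell-c-\frac{n\pi c}{4\ell}\,z .$$

*For bounded $z$,*

$$
h_{gc}=h_{s0}\Big[1+\frac{c}{2\ell}+\frac{n\pi}{4\ell}W(z)+O(D)\Big],\qquad
W(z)=\max\Big\{-\chi z,\ \frac{1+\chi+(1-\chi)z}{2},\ z\Big\}. \tag{8}
$$

*The fold lies at $z=1$ and the minimum at $z=-1$. The infimum $h_s$ of $h_{gc}$ over the spike, and the frequencies $\omega_s$ at which it is approached, satisfy*

$$
\boxed{\;h_s=\frac{nc}{2\sqrt2}\frac{\Phi}{\ell}\Big[1+\frac{2c+n\pi\chi}{4\ell}+O(D)\Big],\qquad \frac{n\pi}{\omega_s}=2\ell-c+\frac{n\pi c}{4\ell}+O(D).\;} \tag{9}
$$

*For $n=1$, $h_s$ is the infimum of $h_{gc}$ over all $0<\omega\le\Omega$, for any fixed $\Omega$.*

## III. ASYMPTOTIC THEORY OF THE THRESHOLD

### A. Separatrix map and invariant curves

On the section $\Sigma=\{q=0,\ p>0\}$ we use the coordinates $x=H/\Phi$ and $\phi=\omega t$. The symmetry $(q,p,t)\to(-q,-p,t+\pi/\omega)$ identifies crossings with $p<0$ with points of $\Sigma$. Let $P$ map one crossing to the next.

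By the Poincaré–Cartan invariant, $P$ preserves $\oint x\,d\phi$. Hence it preserves area, and every closed curve encircling the cylinder meets its image. Time reversal acts on $\Sigma$ as $R(x,\phi)=(x,\pi-\phi)$.

Put $t_1(x)=-\tau_1\ln(1+x)$ and $t_2(x)=-\tau_2\ln(1-x)$. Define $F:(x,\phi)\mapsto(x',\phi')$ by

$$
\begin{aligned}
\psi_1&=\phi+\tfrac{\omega}{2}t_1(x), & x_1&=x+\kappa\cos(\psi_1+\beta),\\
\psi_2&=\psi_1+\omega[\Lambda+t_2(x_1)], & x'&=x_1+\kappa\cos(\psi_2-\beta),\\
\phi'&=\psi_2+\tfrac{\omega}{2}t_1(x').
\end{aligned} \tag{10}
$$

A shift of $\beta$ by $\pi$ is absorbed by the same shift of $\phi$. The next lemma is proved in Appendix A.

**Lemma 1.** *Fix $\Omega$ and an integer $r$. Let $\eta=L^{-6}$, $\omega\le\Omega$, $h\le\Phi$ and $\eta/2\le1+x\le3$.*

*(a) If $1-x_1\ge\eta$ and $1+x'\ge\eta$, the trajectory turns exactly once, at a point $q=q_*-o(1)<q_b$, and returns to $q=0$. Moreover $P-F=O(\Phi^{1/4})$ in $C^r$. If $x$ lies in a compact subset of $(-1,1)$ and $h/\Phi$ is small enough, the error is $O(\omega\Phi^{1/5})$.*

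*(b) If $1-x_1\le-\eta$, the trajectory reaches $q_b$.*

*(c) If $1-x_1\ge\eta$ and $1+x'\le-\eta$, it comes to rest at a point $q=o(1)$ before returning to $q=0$.*

Suppose that $P$ has an invariant $C^1$ curve $\Gamma$ that encircles the cylinder and on which case (a) holds. The trajectories through $\Gamma$ and its mirror image form an invariant torus in the space $(q,p,t \bmod 2\pi/\omega)$. This torus lies in $|q|<q_b$ and misses the connected set $\{p=0,\ |q|\le q_*/2\}$. A path in $\Sigma$ from $p=0$ to infinity can be chosen to cross it exactly once, transversally. So the torus encloses that set, and transport is impossible.

We find such curves with Moser's small twist theorem [12], in the following form. *There are an integer $r$ and $\epsilon_0>0$ such that, for all real $\alpha$ and $0<|\gamma|\le1$, a map*

$$
\theta'=\theta+\alpha+\gamma[I+f_1(\theta,I)],\qquad I'=I+\gamma f_2(\theta,I),\qquad |I|\le1, \tag{11}
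$$

*with the intersection property and $\|f_{1,2}\|_{C^r}<\epsilon_0$ has an invariant $C^1$ curve that is a graph over $\theta$.*

### B. Weak or nonresonant drive

Let $u=t_1+t_2$, and choose $x_0\in(-1,1)$ with $u'(x_0)\ne0$. Put $G=e^{i\beta}+e^{i(\Theta-\beta)}$. Note that $\kappa\le q_*h/\Phi$. For $h\le\epsilon\Phi$ and $x$ near $x_0$, Lemma 1 gives, in $C^r$,

$$
x'=x+\kappa\,\mathrm{Re}(Ge^{i\phi})+O(\epsilon\omega),\qquad \phi'=\phi+\Theta+\omega u(x)+O(\epsilon\omega).
$$

Suppose first that

$$\kappa|G|\le\epsilon\omega. \tag{12}$$

Then $P$ has the form (11), with $I$ a fixed multiple of $u(x)-u(x_0)$ and $f_{1,2}=O(\epsilon)$.

Suppose instead that $\kappa\le\epsilon|\Theta|$. The substitution

$$\tilde x=x-\kappa\,\mathrm{Re}\,\frac{Ge^{i\phi}}{e^{i\Theta}-1}$$

is $O(\epsilon)$-close to the identity and removes the kick, leaving errors $O(\epsilon\omega)$. We again obtain (11).

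For small $\epsilon$, either condition gives an invariant curve. Since $|G|\le2$, Theorem 1 follows. ∎

### C. Resonant Hamiltonian

From now on we assume the hypotheses of Theorem 2. Then $\omega\asymp1/L$, $a=O(1)$ and $\rho=O(1/L)$.

Let $\psi$ be the running phase in (10), and let $b=1+\rho\sin\psi$. We use the variable $X=x-\rho\sin\psi$ on the steps containing $t_1$, and $X=x_1+\rho\sin\psi$ on the step containing $t_2$. Then $1+x=b+X$ and $1-x_1=b-X$. Since

$$\kappa\cos(\psi\pm\beta)=\tfrac12 a\omega\cos\psi\mp2\rho\sin\psi,$$

both kicks become $X\to X+\frac12a\omega\cos\psi$.

Write $e^{t\mathcal K}$ for the time-$t$ flow of $\dot X=-\partial_\psi\mathcal K$, $\dot\psi=\partial_X\mathcal K$. We obtain the exact factorization

$$
F=e^{\omega\mathcal H_1/2}\,e^{\omega\mathcal H_0}\,e^{\omega\mathcal H_2}\,e^{\omega\mathcal H_0}\,e^{\omega\mathcal H_1/2}, \tag{13}
$$

$$
\mathcal H_0=-\tfrac a2\sin\psi,\qquad \mathcal H_1=\tau_1f(b+X),\qquad \mathcal H_2=-\tau_2f(b-X)+\Lambda(X-\rho\sin\psi).
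$$

Because $f(by)=bf(y)-by\ln b$, the sum $\mathcal H_1+\mathcal H_2+2\mathcal H_0$ equals the function (6), with $\xi=X/b$ and $\sigma=\sin\psi$. At fixed $\xi$, uniformly up to the barriers,

$$
\partial_\sigma\mathcal H=-a+O(1/L). \tag{14}
$$

For the model (4), expanding $\mathcal H$ in $\rho$ produces the term $\rho\sigma\ln[(1-X)/(1+X)]$. This corresponds to the energy dependence of the Fourier amplitude in the resonant Hamiltonian of [6]. The expansion fails within a distance $|\rho|$ of the barriers, where the threshold is decided. We therefore keep $\rho$ inside the logarithms.

Let $y=1-|\xi|$ and

$$\mathcal V=\{\,y\ge L^{-2+\delta/5},\ \ \cos^2\psi\le y\ln^2L\,\}.$$

Around each point $w\in\mathcal V$, take the complex bidisc $B_w$ of radius $y/8$ in $X$ and $\sqrt y/\ln L$ in $\psi$.

**Lemma 2.** *For every $N$ there is a real-analytic function $\widehat{\mathcal H}$ on $|\xi|<1$, periodic in $\psi$, with the following properties. On every $\frac12B_w$,*

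$$|\widehat{\mathcal H}-\mathcal H|\lesssim\omega^2\ln^5L. \tag{15}$$

*On $\mathcal V$, $P=e^{\omega\widehat{\mathcal H}}+O(L^{-N})$ in $C^r$.*

*Proof.* In $B_w$ we have $|\cos\psi|\lesssim\sqrt y\ln L$, so $b$ varies by $O(\omega y)$. The logarithms are therefore holomorphic there, and of size $O(\ln L)$. The vector fields of the $\mathcal H_j$ have $\psi$-components $O(\ln L)$ and $X$-components $O(\sqrt y\ln L)$.

Rescale $B_w$ to the unit bidisc. The vector fields of $\omega\mathcal H_j$ become $O(\mu)$, where

$$\mu=\frac{\omega\ln^2L}{\sqrt y}\lesssim L^{-\delta/10}\ln^2L .$$

Let $\omega\widehat{\mathcal H}$ be the Baker–Campbell–Hausdorff series of (13), truncated at degree $k$. Its terms are iterated Poisson brackets, so they do not depend on $w$. The first term is $\omega\mathcal H$. Terms of even degree vanish, because (13) is a palindrome.

The rescaling changes area by a factor of order $y^{3/2}/\ln L$. By Cauchy's estimates, the term of degree $j\ge3$ is therefore $O(\mu^jy^{3/2}/\ln L)$ on $\frac34B_w$. This gives (15).

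Now multiply all the $\mathcal H_j$ by a complex parameter $\lambda$. For $|\lambda|\le\mathrm{const}/\mu$, both the product (13) and the flow of the truncated series are holomorphic and bounded on $\frac12B_w$. Their Taylor series in $\lambda$ agree through degree $k$. By the Schwarz lemma they differ by $O(\mu^{k+1})$ at $\lambda=1$. Taking $k$ large and using Cauchy's estimates and Lemma 1(a) completes the proof. ∎

### D. Invariant tori below the threshold

Suppose that Theorem 2(a) fails along a sequence $\Phi\to0$. Passing to a subsequence, we may assume that $a$, $\Lambda$ and $\Delta$ converge.

If $a\to0$, then $\kappa|G|=2\kappa|\cos(\beta-\omega\Lambda/2)|=o(\omega)$. So (12) holds and a torus exists. Otherwise we use the following lemma, proved in Appendix B.

**Lemma 3.** *Suppose that $\lim a>0$ and $\Delta\ge D$. Along a subsequence, $\mathcal V$ contains an annulus of closed level curves $\widehat{\mathcal H}=C$, $|C-C_*|\le L^{-2}$, that encircle the cylinder. On it $|\nabla\widehat{\mathcal H}|\ge1/L$, and the period $\Pi(C)$ of the flow satisfies $\Pi\lesssim\ln L$ and $|\Pi'(C_*)|\gtrsim1$.*

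Let $t$ denote the time along the flow of $\widehat{\mathcal H}$, and let $Z$ be a vector field with $Z\widehat{\mathcal H}=1$. The area element is $dC\,dt$, so for any smooth function $\zeta$,

$$
Z\!\int\zeta\,dt=\int\mathrm{div}(\zeta Z)\,dt . \tag{16}
$$

Here the integrals are taken either around the whole curve or starting from a fixed integral curve of $Z$.

Take $Z=\nabla\widehat{\mathcal H}/|\nabla\widehat{\mathcal H}|^2$. Repeated use of (16) bounds the derivatives of $t$ and $\Pi$, up to any fixed order, by a power of $L$ that does not depend on $N$. The map to $(C,t)$ has Jacobian $\pm1$, so its inverse obeys such bounds too.

In the coordinates $C$ and $\theta=2\pi t/\Pi$, Lemma 2 thus gives

$$
C'=C+O(L^{j_1-N}),\qquad \theta'=\theta+\frac{2\pi\omega}{\Pi(C)}+O(L^{j_1-N})
$$

in $C^r$, with $j_1$ independent of $N$.

Put $C=C_*+L^{-j_2}I$. Choose $j_2$, independent of $N$, so large that the nonlinear part of $1/\Pi$ is negligible against its linear part. The resulting twist satisfies $L^{-j_2-2}\le|\gamma|\le1$. For $N>j_1+2j_2+3$, the map has the form (11) with $f_{1,2}\to0$. It has an invariant curve, which is a contradiction. Theorem 2(a) is proved. ∎

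### E. Transport above the threshold

Let $\Delta\le-D$. Write $\mathrm{osc}\,g=\max_\xi g-\min_\xi g$. Since

$$\Delta=\mathrm{osc}\,g-2a+O(1/L), \tag{17}$$

we have $a\gtrsim1$.

Let $C_0$ be the midpoint between $\max H_+$ and $\min H_-$. By (14),

$$
|\mathcal H-C_0|\le D/4\quad\Longrightarrow\quad\cos^2\psi\gtrsim D . \tag{18}
$$

The set

$$\mathcal B=\{|\xi|\le\tfrac12,\ \cos\psi>0,\ |\mathcal H-C_0|\le D/8\}$$

has area $\gtrsim D$.

Call a point *bad* if $|1-x_1|<\eta$ or $|1+x'|<\eta$. The bad points have area $O(\eta)$, and $P$ is injective and area-preserving. Since $L^3\eta\ll D$, there is $w\in\mathcal B$ such that neither $w$ nor $Rw$ meets a bad point within $L^3$ iterations.

We read off one iteration from (13). Suppose that $|\cos\psi|\gg\omega\ln L$ and that the arguments of the logarithms exceed $\eta/2$. Then $\psi$ changes by $O(\omega\ln L)$, while $X$ and $X\pm b$ change by

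$$\omega a\cos\psi\,[1+o(1)]. \tag{19}$$

We follow $w$ in two stages.

*Stage 1: $\cos^2\psi\le y\ln^2L$.* As long as $|\mathcal H-C_0|\le D/4$, (18) places the point in $\mathcal V$. Lemma 2 with $N=6$ shows that $\widehat{\mathcal H}$ changes by $o(D)$ in $L^3$ steps. By (15), the inequality $|\mathcal H-C_0|\le D/4$ then persists throughout this stage, and at the first point after it.

So $\cos\psi$ stays positive, and $X$ grows by $\gtrsim\omega\sqrt D$ per step. The stage ends within $O(L^2)$ steps, near $\xi=1$. At that point $\nu=\cos\psi$ satisfies $\nu\gtrsim\sqrt D$ and $y<\nu^2/\ln^2L$.

*Stage 2.* While $\cos\psi\ge\nu/2$, the quantity $1-x_1$ decreases by $\gtrsim\omega\nu$ per step. It falls below $\eta$ within $O(1+y/(\omega\nu))$ steps. During these steps $\psi$ changes by

$$O\big((\omega+y/\nu)\ln L\big)=o(\nu),$$

so the condition $\cos\psi\ge\nu/2$ does persist. The point is not bad, so $1-x_1\le-\eta$. By Lemma 1(b), the trajectory reaches an outer barrier.

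The point $Rw$ has the same value of $\mathcal H$ and has $\cos\psi<0$. The same two stages carry it downwards until $1+x'\le-\eta$. By Lemma 1(c) it comes to rest near the inner barrier. This motion is the past of $w$, so transport occurs. This proves Theorem 2(b).

Finally, $\beta=n\pi\tau_1/2\tau+O(1/L)$ modulo $\pi$. If the cosine of this angle is nonzero, then $a\asymp hL/\Phi$ and $\rho=\frac14a\omega\tan\beta$. So $\Delta$ is a Lipschitz function of $a$ with slope $-2+O(1/L)$. The last assertion of Theorem 2 follows. ∎

The two-sided criterion of Theorem 2 is the **first main result**.

## IV. MINIMA AND WINGS OF THE SPIKES

### A. Explicit formulas

For the model (4), $q_0=2\arctan e^s$. Hence

$$\tau_1=\tau_2=1,\qquad T_1=T_2=\ln\frac8\Phi,\qquad M=\frac{\pi}{\cosh(\pi\omega/2)},\qquad \beta=\pm\frac\pi4+\frac{\omega\Lambda}{4}.$$

It follows that

$$a+\Lambda\rho=\frac{\sqrt2\,\kappa}{\omega}+O(\omega^2),\qquad |\rho|=\frac{\kappa}{2\sqrt2}+O(\omega^2).$$

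The function $g$ is odd, with $g'=\Lambda-\ln(1-\xi^2)$. For $\Lambda<0$ it has critical points $\pm\xi_c$, where $\xi_c=\sqrt{1-e^\Lambda}$. Therefore $m(\Lambda)=\max|g|$ is the larger of

$$
m_e=\Lambda+2-2\ln2\qquad\text{and}\qquad m_i=\ln\frac{1+\xi_c}{1-\xi_c}-2\xi_c ,
$$

the second being present only for $\Lambda<0$. Their slopes in $\Lambda$ are $1$ and $-\xi_c$. So $m$ has a unique minimum, where they cross. By (2), it lies at $\Lambda_*=c-2+2\ln2$, and

$$
m(\Lambda_*+\varepsilon)=c+\max(-\chi\varepsilon,\varepsilon)+O(\varepsilon^2). \tag{20}
$$

The equation $\Delta=0$ reads

$$
2(a+\Lambda\rho)=\sum_\pm(1\pm\rho)\,m\big(\Lambda-2\ln(1\pm\rho)\big).
$$

Since $m$ is Lipschitz, the right side equals $m(\Lambda-2\rho)+m(\Lambda+2\rho)+O(\omega^2)$. A first approximation gives $|\rho|=\omega m(\Lambda)/4+O(\omega^2)$. Substituting this back, we obtain the whole spike, for bounded $\Lambda$:

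$$
h_{gc}=\frac{\omega\Phi\cosh(\pi\omega/2)}{2\sqrt2\,\pi}\Big[m\Big(\Lambda-\frac{\omega m(\Lambda)}{2}\Big)+m\Big(\Lambda+\frac{\omega m(\Lambda)}{2}\Big)\Big]\,[1+O(D)]. \tag{21}
$$

Away from $\Lambda_*$ the two shifts cancel to first order. Thus the outer wings of [6], which correspond to $m_i$ and $m_e$, have no correction of relative order $1/L$ when written in terms of $\omega$ and $\Lambda$.

Near $\Lambda_*$ the shifts split the corner of $m$ into two corners. Since $T-\Lambda_*=2\ell-c$, the variable $z$ of Theorem 3 satisfies $\Lambda-\Lambda_*=n\pi cz/4\ell$. For bounded $z$,

$$\omega=\frac{n\pi}{2\ell}\Big[1+\frac{c}{2\ell}+O(L^{-2})\Big].$$

Inserting this and (20) into (21) gives (8).

The slopes of $W$ are $-\chi$, $(1-\chi)/2$ and $1$, so its minimum is $W(-1)=\chi$. Outside a sufficiently large bounded range of $z$, the growth of $m$ away from $\Lambda_*$ makes (21) larger than this minimum. This proves (9).

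By Theorem 1, only finitely many windows can compete for the absolute minimum. By (9), the window $n=1$ is the deepest. Theorem 3 is proved. ∎

The fold lies above the minimum by the relative amount $n\pi(1-\chi)/4\ell$ in amplitude, and $n\pi c/4\ell^2$ in frequency. Equations (8), (9) and (21) are the **second main result**.

### B. Numerical example

We evaluate the formulas for $\Phi=0.2$ and $n=1$. The simulations reported in [6] give $\omega_s=0.4005\pm0.0005$ and $h_s\approx0.0049$, while (1) gives $0.402$ and $0.0032$.

Equation (9) gives $\omega_s\approx0.400$ and $h_s\approx0.0036$. The latter becomes $0.0043$ if we keep the factor $\cosh(\pi\omega/2)$ of (21), which formally belongs to the remainder. The fold is predicted at $0.404$, against about $0.42$ in [6]. Here $\omega\approx0.4$ is not small, and our theorems give no error bound at this value of $\Phi$.

## V. GENERALIZATIONS

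For a general potential, Theorem 2 and (17) give

$$
h_{gc}=\frac{n\pi\ \mathrm{osc}\,g(\cdot\,;\Lambda)}{4q_*\tau\,|\cos(n\pi\tau_1/2\tau)|}\ \frac{\Phi}{L}\ \big[1+O(1/L)\big]. \tag{22}
$$

There are two consequences.

**1. Missing spikes.** If the cosine in (22) vanishes, then $a\to0$ for all $h=O(\Phi/L)$. By Theorem 2(a), there is no spike of order $\Phi/L$. For example, $\tau_2=2\tau_1$ removes the spike $n=3$.

**2. The weakest drive.** Let $\mathcal E=\min_\Lambda\mathrm{osc}\,g$. This is twice the error of the best uniform approximation of $\tau_1f(1+\xi)-\tau_2f(1-\xi)$ on $[-1,1]$ by a straight line.

For odd $n$, we have $|\cos(n\pi\tau_1/2\tau)|=|\sin(n\pi\tau_2/2\tau)|$. Also $|\sin n\vartheta|<n\sin\vartheta$ for $n>1$ and $0<\vartheta<\pi/2$. So the first spike is always the deepest, and with Theorem 1 we obtain

$$
\inf_{0<\omega\le\Omega}h_{gc}(\omega)=\frac{\pi\,\mathcal E}{4q_*\tau\cos(\pi\tau_1/2\tau)}\ \frac{\Phi}{L}\ \big[1+O(1/L)\big]. \tag{23}
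$$

For the model (4), $\mathcal E=2c$, which identifies the constant of [6] as a Chebyshev approximation error. Equation (23) is the **third main result**.

## VI. CONCLUSIONS

The threshold of transport between two close separatrices is given by the explicit equation $\Delta=0$, with relative error $O(L^{-2+\delta})$. This proves the leading-order theory of [5,6], supplies its first correction, and extends it to saddles with different exponents.

We have not determined the true size of the remainder. We also make no claim about mixing in the region that opens above the threshold.

## APPENDIX A: SEPARATRIX MAP ANALYSIS

### 1. One passage between the barriers

Write $U=U_0+\Phi U_1+O(\Phi^2)$, so that $U_1(0)=-1$ and $U_1(q_*)=1$. Consider the solution that passes through $q_0(0)$ at $s=0$, moving to the right, with drive phase $\phi_0$ and unperturbed energy $\Phi x_0$. Put $q=q_0(s)+v$.

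We allow bounded complex $x_0$, a bounded imaginary part of $\phi_0$, and $s$ in a narrow strip about the real axis. Let $\varrho(s)=\dot q_0(\mathrm{Re}\,s)$. We work in the window $\varrho\ge\Phi^{0.55}$. There

$$
\ddot v+U_0''(q_0)v=Y,\qquad Y=-\Phi U_1'(q_0)+h\cos(\phi_0+\omega s)+O(|v|^2+\Phi^2).
$$

The homogeneous equation has the solutions $w_1=\dot q_0$ and $w_2=\dot q_0\int_0^s\dot q_0^{-2}$. Their Wronskian is $1$, and $|w_1|\lesssim\varrho$, $|w_2|\lesssim1/\varrho$. Thus

$$v=Aw_2+Bw_1,\qquad \dot A=Yw_1,\qquad \dot B=-Yw_2,$$

with $B(0)=0$ and $A(0)=\Phi[x_0-U_1(q_0(0))]+O(\Phi^2)$.

As long as $|v|\le K_1\Phi/\varrho$, the remainder in $Y$ is $O(\Phi^2/\varrho^2)$. Integration gives

$$
A=\Phi[x_0-U_1(q_0)]+h\int_0^s\dot q_0\cos(\phi_0+\omega s')\,ds'+O(\Phi^{1.45}),\qquad Bw_1=O(\Phi^{0.9}).
$$

For a sufficiently large constant $K_1$, these estimates improve the assumed bound on $v$. That bound therefore holds in the whole window. In particular, $\dot q>0$ for real data wherever $\varrho\ge\Phi^{0.45}$.

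Define

$$x_\pm=x_0+\frac h\Phi\int_0^{\pm\infty}\dot q_0\cos(\phi_0+\omega s)\,ds,\qquad\text{so that}\qquad x_+-x_-=\kappa\cos(\phi_0+\arg M).$$

In the two end zones $\Phi^{0.55}\le\varrho\le\Phi^{0.45}$, we have $A=\Phi(x_\pm\mp1)+O(\Phi^{1.45})$. Inserting the exponential asymptotics of $q_0$ and $w_2$, we find

$$
\begin{aligned}
q&=k_1e^{s/\tau_1}-\frac{\tau_1^2\Phi(1+x_-)}{2k_1}\,e^{-s/\tau_1}+O(\Phi^{0.9}), && s<0,\\
q_*-q&=k_2e^{-s/\tau_2}+\frac{\tau_2^2\Phi(1-x_+)}{2k_2}\,e^{s/\tau_2}+O(\Phi^{0.9}), && s>0.
\end{aligned} \tag{A1}
$$

By Cauchy's estimates, (A1) may be differentiated in $s$. Integrating the work of the drive shows that the unperturbed energy in these zones is $\Phi[x_\pm+O(\Phi^{0.45})]$.

Suppose that $|1+x_-|\gtrsim\eta$ and $|1-x_+|\gtrsim\eta$. Then (A1) gives the following.

- If $1+x_->0$, the solution crosses $q=0$ at $s=-\frac12[T_1+t_1(x_-)]+O(\Phi^{1/3})$.
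- If $1+x_-<0$, it has instead a turning point at a small positive $q$.
- If $1-x_+>0$, it turns at $s=\frac12[T_2+t_2(x_+)]+O(\Phi^{1/3})$, at a distance from $q_*$ that is small but much greater than $\Phi$.
- If $1-x_+<0$, it passes $q_b$.

By Rouché's theorem, these times are holomorphic in $(x_0,\phi_0)$ in neighbourhoods of radius $L^{-7}$, with the same errors.

### 2. Composition

The explicit maps from $(x_0,\phi_0)$ to the energy and phase at the two ends are products of shears. Their derivatives, and those of their inverses, are bounded by powers of $L$. We may therefore invert and compose the true maps, with total error $O(\Phi^{1/4})$ in $C^r$. The return passage is the time reverse of an outward one.

Starting from $(x,\phi)\in\Sigma$, the outward passage has phase $\phi_a=\phi+\frac\omega2[T_1+t_1(x)]$ and changes $x$ by $\kappa\cos(\phi_a+\arg M)$. The return passage has phase $\phi_b=\phi_a+\omega[T_2+t_2(x_1)]$ and changes $x$ by $-\kappa\cos(\phi_b-\arg M)$. The next crossing has phase $\phi_b+\frac\omega2[T_1+t_1(x')]$, to which the symmetry adds $\pi$. With $\omega T=n\pi+\omega\Lambda$ and $n$ odd, these relations are exactly (10). The list above gives the three cases of Lemma 1.

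It remains to prove the refined error in (a). It is immediate for $\omega\ge1/(2L)$. For smaller $\omega$, note that the window has length $O(L)$. The estimates therefore also hold for complex $|\omega|\le1/L$, with the kicks expressed holomorphically through $M(\pm\omega)$. Smallness of $h/\Phi$ keeps $x_1$ and $x'$ away from $\pm1$.

At $\omega=0$ the system is autonomous, and both $P$ and $F$ equal $(x,\phi)\mapsto(x,\phi+\pi)$. The Schwarz lemma gives $P-F=O(\omega L\Phi^{1/4})$. ∎

## APPENDIX B: TWIST OF THE LEVEL CURVES

We prove Lemma 3. Put $d_j=L^{-2+(j+2)\delta/5}$ for $j=0,1,2$. Then $d_0\ll d_1\ll d_2\ll D$, each ratio being $L^{\delta/5}$.

### 1. Level curves

Let $C$ be a regular value of $\mathcal H$ with $\min H_-<C<\max H_+$. There is an interval $[\xi_1,\xi_2]\subset(-1,1)$ inside which $H_+<C<H_-$, with $H_+=C$ at one end and $H_-=C$ at the other. By (14), the level set over this interval is a closed curve encircling the cylinder. The critical points of $\mathcal H$ are the points with $\sigma=\pm1$ and $H_\pm'=0$.

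Fix a small $y_0$. In the strips $y\le y_0$,

$$
\partial_X\mathcal H\asymp\ln(1/y),\qquad -\mathrm{sgn}(-\xi)\,\partial_X^2\mathcal H\asymp1/y,\qquad |\partial_X^j\mathcal H|\lesssim y^{1-j}\quad(j\ge2).
$$

Thus $\partial_X^2\mathcal H$ is negative in the lower strip and positive in the upper one. By (15) and Cauchy's estimates, the same bounds hold for $\widehat{\mathcal H}$ in $\mathcal V$. Outside the strips, $\widehat{\mathcal H}-\mathcal H$ and its derivatives are $O(\omega^2)$ times powers of $\ln L$.

Since $H_\pm$ increase in the strips, a curve that enters the lower strip has its end $H_-=C$ there. Put $d=C-H_-(-1)>0$. By (14), in that strip

$$
y\ln(1/y)\asymp d+1+\sin\psi . \tag{B1}
$$

The same holds in the upper strip, with $d$ replaced by $H_+(1)-C$ and $\sin\psi$ by $-\sin\psi$. So the curve lies in $\mathcal V$ if these differences exceed $d_0/2$. Relation (B1) then also holds on level curves of $\widehat{\mathcal H}$ in $\mathcal V$. The time spent in the strips is $O(1)$, because $\dot\psi\gtrsim1$ there.

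Let $\zeta(X)$ be a smooth cutoff supported in the lower strip and equal to $1$ near $X=-1$. Put $\Pi_b=\oint\zeta\,dt$. Using (16) with $Z=\partial_X/\partial_X\widehat{\mathcal H}$, and then (B1), we obtain for small $d$

$$
\Pi_b'=-\int\zeta\,\frac{\partial_X^2\widehat{\mathcal H}}{(\partial_X\widehat{\mathcal H})^3}\,d\psi+O(1)\asymp\frac{1}{\sqrt d\,\ln^2(1/d)} . \tag{B2}
$$

The same formula holds for the limit Hamiltonian $g(X)-a\sin\psi$.

### 2. Away from the threshold: $\lim\Delta>0$

Take a regular encircling level curve of the limit Hamiltonian, and continue it by lowering $C$ as far as possible. It cannot approach $X=1$, because an end in the upper strip moves down as $C$ decreases.

If the curves approach a critical point, then $\Pi\to\infty$. Otherwise they approach $X=-1$, and $\Pi'\to\infty$ by (B2). In both cases $\Pi'\ne0$ on some curve. Since $\widehat{\mathcal H}$ converges smoothly to the limit Hamiltonian near that curve, Lemma 3 follows.

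### 3. Near the threshold: $\Delta\to0$

In the limit, $2a=\mathrm{osc}\,g$, and all the levels $C$ tend to $\max g-a=\min g+a$.

The function $g'$ is strictly convex and tends to $+\infty$ at $\pm1$. So $g$ can attain its maximum only at $\xi=1$ or at one nondegenerate interior point. It can attain its minimum only at $\xi=-1$ or at one such point.

These extremizers give at most four *special points* of $\mathcal H$: the top $(\xi,\sigma)=(1,1)$, the bottom $(-1,-1)$, and two nondegenerate saddles. Call the values of $\mathcal H$ there *special values*. They include $\min H_-$ and $\max H_+$. Since $\Delta\ge D$, we can choose $C_0$ between these two, at a distance at least $D/6$ from every special value.

Take an encircling curve at the level $C_0$. Along a subsequence, its ends $\xi_1,\xi_2$ converge to extremizers of $g$. Say that it *visits* the special points lying over the limit interval. By continuity of the ends, this set does not change when the curve is continued in $C$. Away from the visited points, the curves are uniformly regular and stay away from $|\xi|=1$.

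The end with $\sigma=-1$ visits a point whose value is below $C_0$. Let $v$ be the largest visited value below $C_0$. The curve continues to all $C\in(v,C_0]$. If the top is visited, its value exceeds $C_0$.

The curves with $v+d_0/2\le C\le C_0$ fill an annulus in $\mathcal V$ on which $|\nabla\widehat{\mathcal H}|\gtrsim\sqrt{d_0}$. Also $|\widehat{\mathcal H}-\mathcal H|\ll d_0$ there. Hence $\widehat{\mathcal H}$ has a smooth family of encircling level curves in this annulus, for $C$ in a neighbourhood of $[v+d_0,\,v+D/12]$. By the Morse lemma, their period is

$$
\Pi(C)=\sum_j\lambda_j\ln\frac1{|C-v_j|}+O(1). \tag{B3}
$$

The sum runs over the visited saddles, with values $v_j$ and coefficients $\lambda_j\asymp1$ that do not depend on $C$. In particular $\Pi\lesssim\ln L$. It remains to find $C_*$ with $|\Pi'(C_*)|\ge1$. There are two cases.

*Case 1: some visited saddle has $v-d_2\le v_j\le v$.* Let $C$ increase from $v+d_2$ to $v+D/12$. The term of this saddle in (B3) decreases by $\gtrsim\ln(D/d_2)$, which tends to infinity. Any other term with $v_j\le v$ also decreases. Terms with $v_j>C_0$ change by $O(1)$. The mean value theorem gives $C_*$.

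*Case 2: there is no such saddle.* Then $v=H_-(-1)$. For $d=C-v\in[d_0,d_1]$, every other visited value is at a distance at least $d_2$ from $C$.

Put $\Pi_r=\Pi-\Pi_b$, and split it with a cutoff into an upper-strip part and an interior part. We differentiate each part by (16).

- In the upper strip take $Z=\partial_X/\partial_X\widehat{\mathcal H}$. Each derivative costs a factor $1/y\lesssim\ln L/d_2$.
- In the interior take $Z=\nabla\widehat{\mathcal H}/|\nabla\widehat{\mathcal H}|^2$. Each derivative costs a factor $|\nabla\widehat{\mathcal H}|^{-2}\lesssim1/d_2$.

Therefore $|\Pi_r^{(k)}|\lesssim(\ln L/d_2)^k$ for every fixed $k\ge1$.

Let $Q(d)$ be the Taylor polynomial of $\Pi_r'$ of degree $k-1$ at $d=d_1$. For a sufficiently large fixed $k$,

$$|\Pi_r'-Q|\lesssim d_1^{\,k}(\ln L/d_2)^{k+1}=o(1)\qquad\text{on }[d_0,d_1].$$

Suppose that $|\Pi'|\le1$ on this whole interval. Then $|\Pi_b'+Q|\le2$ there, and (B2) gives $|Q|\lesssim d_1^{-1/2}$ on $[d_1/2,d_1]$. Since $Q$ has fixed degree, the same bound holds on $[0,d_1]$. Hence $\Pi_b'(d_0)\lesssim d_1^{-1/2}$. This contradicts (B2), because $d_1/d_0=L^{\delta/5}$. ∎
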